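\documentclass[leqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\title[A short proof of weighted $W^{2,\varepsilon}$-estimates]{A short proof of $W^{2,\varepsilon}$-estimates for singular-degenerate parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weighted $W^{2,\varepsilon}$-estimate of Fang and Phan for the operators $\partial_t-\omega(x)a_{ij}(x,t)D_{ij}$, where $(a_{ij})$ is measurable and uniformly elliptic and $\omega$ is an $A_{1+\frac1n}$ Muckenhoupt weight. The proof also removes their smallness assumption on the mean oscillation of $\omega$. Solutions are touched by paraboloids in the space variables only, one time slice at a time, and the slices are linked by integrating the time derivative of an inf-convolution. No barriers, growth lemmas, parabolic covering lemmas or approximations of the coefficients are needed.
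\end{abstract}
\maketitle

\section{Introduction and main result}

The subject of this paper is the integrability, with a small positive exponent, of the second derivatives of solutions to parabolic equations in non-divergence form whose measurable coefficients may vanish or blow up. For uniformly elliptic equations such an estimate was discovered by F.-H.~Lin \cite{Lin}, and its uniformly parabolic counterpart is proved in \cite{Krylov}. The versions for viscosity solutions in \cite{Caffarelli, Wang} are the starting point of the $W^{2,p}$-theory of fully nonlinear equations. Recently, Fang and Phan \cite{FP} extended the estimate to coefficients that behave like a Muckenhoupt weight of small mean oscillation. We prove their theorem by a direct argument that works for every weight in the relevant Muckenhoupt class.

\smallskip
We keep the setting of \cite{FP}. With summation over repeated indices, let
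\[
\cL u=u_t-\omega(x)a_{ij}(x,t)D_{ij}u,\qquad (x,t)\in\R^n\times\R .
\]
The matrix $(a_{ij})$ is symmetric and measurable, and for some $\nu\in(0,1)$,
\begin{equation}\label{elliptic}
a_{ij}(x,t)\xi_i\xi_j\ge\nu|\xi|^2\quad\text{and}\quad |a_{ij}(x,t)|\le\nu^{-1}\qquad\text{for all } x,\ t,\ \xi .
\end{equation}
Writing $(g)_B$ for the average of $g$ over a ball $B$, we assume that the weight $\omega\geq 0$ satisfies
\begin{equation}\label{weight}
[\omega]_{A_{1+\frac1n}}=\sup_{B\subset\R^n}\,(\omega)_B\,(\omega^{-n})_B^{1/n}\le K_0 .
\end{equation}
Let $B_\rho(x)$ be the open ball of radius $\rho$ about $x$, and let $B_\rho=B_\rho(0)$. The estimate is posed on the cylinder
\[
C_{1,\omega}=B_1\times(-T,0),\qquad T=(\omega^{-n})_{B_1}^{1/n}.
\]
The parabolic boundary of a cylinder $Q$ is denoted by $\partial'Q$. For $0<p<\infty$ and a weight $\mu$, we put $\|g\|_{L^p(Q,\mu)}=(\int_Q|g|^p\mu\,dxdt)^{1/p}$. A locally integrable function $u$ belongs to $\cW^{2,1}_{n+1,\mathrm{loc}}(Q,\omega)$ if its weak derivatives satisfy
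\[
D^2u\in L^{n+1}(V,\omega)\quad\text{and}\quad u_t\in L^{n+1}(V,\omega^{-n})\qquad\text{for all open } V\Subset Q .
\]

\smallskip
Our result is the following.

\begin{theorem}\label{main}
Given $\nu\in(0,1)$ and $K_0\ge1$, there is $p_0=p_0(n,\nu,K_0)>0$ with the following property. If \eqref{elliptic} and \eqref{weight} hold, $u\in\cW^{2,1}_{n+1,\mathrm{loc}}(C_{1,\omega},\omega)\cap C(\overline C_{1,\omega})$, and $0<p\le p_0$, then
\begin{equation}\label{main-est}
\|D^2u\|_{L^p(C_{1,\omega},\,\omega)}\le N\Big(\sup_{\partial'C_{1,\omega}}|u|+\|\cL u\|_{L^{n+1}(C_{1,\omega},\,\omega^{-n})}\Big),
\end{equation}
where $N=N(n,\nu,K_0,p)$.
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{FP}, where \eqref{main-est} is proved under the additional hypothesis that
\[
\int_B|\omega-(\omega)_B|\,dx\le\delta\int_B\omega\,dx\qquad\text{for all balls } B\subset B_3,
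\]
with a small $\delta=\delta(n,\nu,K_0)$. For example, that hypothesis admits $\omega(x)=|x|^\alpha$ only for small $|\alpha|$, while Theorem \ref{main} covers the whole range $-n<\alpha<1$.
\end{remark}

The proof in \cite{FP} follows the route of \cite{Evans, Lin, Krylov}. It derives \eqref{main-est} from a lower bound of Evans type for supersolutions, which in turn rests on barriers in slanted cylinders, as in \cite{CFP}, and on a weighted Krylov--Safonov covering lemma. The smallness of $\delta$ is used to freeze the weight, and the coefficients are truncated and regularized so that auxiliary boundary value problems can be solved. We neither use nor reprove these intermediate results.

\smallskip
Our argument belongs instead to the method of sliding paraboloids of Cabr\'e \cite{Cabre} and Savin \cite{Savin}, which was applied to $W^{2,\varepsilon}$-estimates in \cite{ASS}. The closest earlier proof is that of Mooney \cite{Mooney} for uniformly elliptic equations. We take two ideas from it: using the envelope of the paraboloids of one opening to find new contact points for twice that opening, and discarding a thin boundary layer at each opening. Sen \cite{Sen} extended Mooney's method to uniformly parabolic equations by means of space-time paraboloids. Kim and Lee \cite{KL} extended it to elliptic equations whose ellipticity ratio is only integrable, where the resulting estimate is logarithmic.

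\smallskip
Let us describe the proof. Let $\Theta(x,t)$ be the least opening of a concave paraboloid that touches $u(\cdot,t)$ from below at $x$, and let $J=\det(I+D^2u/\lambda)$. We estimate the same integral, that of $J^{1+\frac1n}\omega$ over $\{\lambda/2<\Theta\le\lambda\}$, from both sides.

The lower bound, Lemma \ref{slice}, is proved at a fixed time and does not involve the equation. Unlike \cite{Mooney}, we slide paraboloids under the \emph{difference} between $u$ and its envelope. This keeps the new contact points close to the vertices, so we obtain a pointwise lower bound for a maximal function. The weight then enters through Muckenhoupt's theorem with exponent $1+\frac1n$.

The upper bound, Lemma \ref{upper}, comes from the observation that the \emph{signed} integral of $u_tJ$ over the contact set is the integral of a time derivative, and so is bounded above independently of $\lambda$. Where $J$ is large, the equation gives $u_t\gtrsim\lambda\omega J^{1/n}$ up to the term $\cL u$, and the exponent $1+\frac1n$ appears again. The change of variables used here is a relative of the one in the maximum principle of Krylov and Tso \cite{Krylov-ABP, Tso}. A change of variables through a sup-convolution is also used, for a different problem, in \cite{Cassese}.

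\smallskip
Section \ref{prelim} collects the classical facts that we quote, and introduces the contact sets. The two bounds are proved in Section \ref{two}, and they are combined in Section \ref{final}.

\section{Preliminaries}\label{prelim}

From now on \eqref{elliptic} and \eqref{weight} are assumed. Unless stated otherwise, $N$ denotes a constant that depends only on $n,\nu,K_0$ and may change from line to line. We write $\omega(S)$ for the integral of $\omega$ over a subset $S$ of $\R^n$ or of $\R^{n+1}$, and we agree that $B_\rho=\emptyset$ if $\rho\le0$. Throughout,
\[
Q=B_R\times(t_1,t_2)\subset C_{1,\omega}.
\]
In particular $R\le1$, and by \eqref{weight},
\begin{equation}\label{mass}
\omega(Q)\le\omega(C_{1,\omega})=T\omega(B_1)\le K_0|B_1| .
\end{equation}

\subsection{Muckenhoupt weights}
For $1<q<\infty$, a weight $\mu$ on $\R^m$ is in $A_q$ if $[\mu]_{A_q}=\sup_B(\mu)_B(\mu^{-1/(q-1)})_B^{q-1}$ is finite. Let $\cM$ be the Hardy--Littlewood maximal operator. We need two standard facts; see \cite{Muckenhoupt, CF} or \cite[Sections 7.1 and 7.2]{Grafakos}. If $[\mu]_{A_q}\le K$, then there are $N>0$ and $\kappa\in(0,1]$, depending only on $m,q,K$, such that
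\begin{equation}\label{maximal}
\int_{\R^m}(\cM g)^q\mu\le N\int_{\R^m}|g|^q\mu\qquad\text{for all measurable } g,
\end{equation}
and
\begin{equation}\label{Ainfty}
\mu(S)\le N\big(|S|/|B|\big)^\kappa\mu(B)\qquad\text{for all balls $B$ and measurable } S\subset B .
\end{equation}
Below, $\kappa=\kappa(n,K_0)$ is the exponent for $\mu=\omega$.

\subsection{The parabolic Aleksandrov--Bakelman--Pucci estimate}
Let $v^\pm=\max\{\pm v,0\}$. The Krylov--Tso inequality \cite{Krylov-ABP, Tso} states that if $v\in C^\infty(\overline Q)$ and $v\ge0$ on $\partial'Q$, then
\[
\big(\sup_Qv^-\big)^{n+1}\le N(n)R^n\int_{Q\cap\{v_t\le0,\ D^2v\ge0\}}|v_t|\det D^2v\,dxdt .
\]
On the domain of integration we have $|v_t|+\nu\omega\Delta v\le|\cL v|$, so the integrand is at most $|\cL v|^{n+1}(\nu\omega)^{-n}$. Taking $v=\sup_{\partial'Q}|u|\pm u$, we obtain $N_0=N_0(n,\nu)\ge1$ such that
\begin{equation}\label{ABP}
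\sup_Q|u|\le N_0\Big(\sup_{\partial'Q}|u|+\|\cL u\|_{L^{n+1}(Q,\,\omega^{-n})}\Big)\qquad\text{for all } u\in C^\infty(\overline Q).
\end{equation}

\subsection{Contact sets}
In this subsection and in Section \ref{two}, we fix $u\in C^\infty(\overline Q)$ with $|u|\le1$. For $(x,t)\in\overline Q$, let $\Theta(x,t)=\Theta_u(x,t)$ be the least $\theta\ge0$ such that
\begin{equation}\label{Theta}
u(z,t)\ge u(x,t)+Du(x,t)\cdot(z-x)-\tfrac\theta2|z-x|^2\qquad\text{for all } z\in\overline B_R .
\end{equation}
The sublevel sets of $\Theta$ are closed. By Taylor's formula, $\Theta$ is bounded and
\begin{equation}\label{hessian}
D^2u\ge-\Theta I\quad\text{in } Q .
\end{equation}
Given $\lambda\ge1$, we set
\[
r=3\lambda^{-1/2},\qquad \Phi(x,t)=x+\lambda^{-1}Du(x,t),\qquad J=\det\big(I+\lambda^{-1}D^2u\big),
\]
and we define the contact set
\[
E=\big\{(x,t)\in Q:\ \Theta(x,t)\le\lambda,\ \ \Phi(x,t)\in B_{R-r}\big\}.
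\]
By \eqref{hessian}, the matrix $I+\lambda^{-1}D^2u$ is non-negative on $E$. Minimizers are always taken over $\overline B_R$.

\begin{lemma}\label{basic}
Let $t\in(t_1,t_2)$ and $\theta\ge\lambda/2$.
\begin{itemize}
\item[\textup{(i)}] For $y\in\R^n$, a point $x\in B_R$ minimizes $u(\cdot,t)+\frac\theta2|\cdot-y|^2$ if and only if $\Theta(x,t)\le\theta$ and $y=x+\theta^{-1}Du(x,t)$.
\item[\textup{(ii)}] If $y\in B_{R-r}$, then all minimizers of this function lie in $B_r(y)\subset B_R$.
\item[\textup{(iii)}] If $x\in B_{R-2r}$ and $\Theta(x,t)\le\lambda$, then $(x,t)\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
The relation $y=x+\theta^{-1}Du(x,t)$ says that $x$ is a critical point. When it holds, expanding the squares shows that minimality of $x$ is the same as \eqref{Theta}. This proves (i). For (ii), a minimizer $x$ satisfies $\frac\lambda4|x-y|^2\le u(y,t)-u(x,t)\le2$. For (iii), we use \eqref{Theta} with $\theta=\lambda$ and all $z\in\partial B_r(x)$ to get $r|Du(x,t)|\le2+\frac12\lambda r^2<\lambda r^2$. Thus $|\Phi(x,t)-x|<r$.
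\end{proof}

\section{Two estimates on contact sets}\label{two}

\subsection{An estimate at fixed time}
The first lemma makes no use of the operator $\cL$.

\begin{lemma}\label{slice}
Let $\lambda\ge1$, $t\in(t_1,t_2)$, and $G_t=\{x\in B_{R-2r}:\lambda/2<\Theta(x,t)\le\lambda\}$. Then
\[
\omega\big(\{x\in B_{R-4r}:\Theta(x,t)>\lambda/2\}\big)\le N\int_{G_t}J^{1+\frac1n}\,\omega\,dx .
\]
\end{lemma}

\begin{proof}
We drop $t$ from the notation, and let $A$ be the compact set $\{z\in\overline B_R:\Theta(z)\le\lambda/2\}$. It suffices to show that
\begin{equation}\label{pointwise}
\cM(J\chi_G)(x_0)\ge8^{-n}\qquad\text{for every } x_0\in B_{R-4r}\setminus A,
\end{equation}
since the lemma then follows from \eqref{maximal} with $\mu=\omega$ and $q=1+\frac1n$.

Fix such a point $x_0$. By Lemma \ref{basic}(i) and (ii) with $\theta=\lambda/2$ and $y=x_0$, the set $A$ meets $B_r(x_0)$. Hence $d=\operatorname{dist}(x_0,A)\in(0,r)$. For $x\in\R^n$, define
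\[
w(x)=\max_{z\in A}P_z(x),\qquad P_z(x)=u(z)+Du(z)\cdot(x-z)-\tfrac\lambda4|x-z|^2 .
\]
Then $w\le u$ on $\overline B_R$, $w=u$ on $A$, and $w+\frac\lambda4|x|^2$ is convex. Let $Y=\overline B_{d/2}(x_0)$, and let $K$ be the compact set of all minimizers of the functions
\[
u-w+\tfrac\lambda4|\cdot-y|^2,\qquad y\in Y .
\]

\smallskip\noindent
\textbf{Step 1}. We show that $K\subset G\cap\overline B_{2d}(x_0)$. Let $x$ be a minimizer for some $y\in Y$. The function $u-w$ is non-negative and vanishes on $A$, so $|x-y|\le\operatorname{dist}(y,A)\le3d/2$. Therefore $x\in\overline B_{2d}(x_0)\subset B_{R-2r}$.

Choose $z\in A$ with $P_z(x)=w(x)$. As $P_z\le w$, the point $x$ also minimizes
\[
u-P_z+\tfrac\lambda4|\cdot-y|^2 .
\]
This function differs from $u$ by a quadratic polynomial with Hessian $\lambda I$, so $\Theta(x)\le\lambda$ by Lemma \ref{basic}(i). If $x$ were in $A$, we could choose $z=x$. Since $D(u-P_x)(x)=0$, the first order condition at the minimum would give $y=x\in A$, which is impossible because $|y-x_0|<d$. Thus $\Theta(x)>\lambda/2$, and $x\in G$.

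\smallskip\noindent
\textbf{Step 2}. We show that $|Y|\le2^n\int_KJ\,dx$. Let $w_\epsilon$ be the standard mollification of $w$. Then $D^2w_\epsilon\ge-\frac\lambda2I$, and $w_\epsilon\to w$ uniformly on $\overline B_R$. Define $K_\epsilon$ as $K$, with $w_\epsilon$ in place of $w$, and let $O$ be open with $K\subset O\subset B_R$. Every limit of points of $K_\epsilon$ as $\epsilon\to0$ lies in $K$, so $K_\epsilon\subset O$ for small $\epsilon$.

For such $\epsilon$, the first and second order conditions at a minimum show that the smooth map $\Psi(x)=x+\frac2\lambda D(u-w_\epsilon)(x)$ sends $K_\epsilon$ onto $Y$, and that
\[
0\le D\Psi=I+\tfrac2\lambda\big(D^2u-D^2w_\epsilon\big)\le2\big(I+\lambda^{-1}D^2u\big)\qquad\text{on } K_\epsilon .
\]
By the area formula, $|Y|\le\int_{K_\epsilon}\det D\Psi\,dx\le2^n\int_O|J|\,dx$. We let $O$ decrease to $K$, on which $J\ge0$, and the claim follows.

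\smallskip
Since $|Y|=4^{-n}|B_{2d}|$ and $J\ge0$ on $G$, the two steps give \eqref{pointwise}.
\end{proof}

\subsection{Integration in time}
The next lemma is what connects different time slices.

\begin{lemma}\label{time}
For every $\lambda\ge1$, we have $\displaystyle\int_Eu_t\,J\,dxdt\le2|B_1|$.
\end{lemma}

\begin{proof}
For $(y,t)\in B_{R-r}\times[t_1,t_2]$, let
\[
U(y,t)=\min_{x\in\overline B_R}\Big\{u(x,t)+\tfrac\lambda2|x-y|^2\Big\}.
\]
The function $U$ is Lipschitz, and $-1\le U(y,t)\le u(y,t)\le1$. By Lemma \ref{basic}(i) and (ii), for $t\in(t_1,t_2)$ the minimizers are exactly the points $x$ with $(x,t)\in E$ and $\Phi(x,t)=y$.

If $x$ is a minimizer, the smooth function $(y',t')\mapsto u(x,t')+\frac\lambda2|x-y'|^2$ touches $U$ from above at $(y,t)$. Hence, whenever $U$ is differentiable at $(y,t)$,
\[
DU(y,t)=\lambda(y-x)\quad\text{and}\quad U_t(y,t)=u_t(x,t).
\]
In particular, almost every $(y,t)\in B_{R-r}\times(t_1,t_2)$ has exactly one preimage in $E$ under the smooth map $(x,t)\mapsto(\Phi(x,t),t)$. The Jacobian of this map is $J$, which is non-negative on $E$. The area formula therefore gives
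\[
\int_Eu_t\,J\,dxdt=\int_{B_{R-r}}\int_{t_1}^{t_2}U_t\,dt\,dy=\int_{B_{R-r}}\big[U(y,t_2)-U(y,t_1)\big]dy\le2|B_1| . \qedhere
\]
\end{proof}

We now bring in the equation.

\begin{lemma}\label{upper}
Suppose that $\|(\cL u)^-\|_{L^{n+1}(Q,\,\omega^{-n})}\le1$. Let $\lambda\ge1$, and put $\sigma=(J^{1/n}-1)^+$ on $E$. Then
\[
\int_E\sigma^{n+1}\omega\,dxdt\le\frac N\lambda\Big(1+\int_{\{\Theta\le\lambda\}}\Theta\,\omega\,dxdt\Big).
\]
\end{lemma}

\begin{proof}
Let $g=(\cL u)^-/\omega$, so that $\int_Qg^{n+1}\omega\,dxdt\le1$. The pointwise inequalities below hold almost everywhere on $E$. By the inequality of arithmetic and geometric means, $J^{1/n}\le1+\Delta u/(n\lambda)$, and so $\lambda\sigma\le(\Delta u)^+\le\Delta u+n\Theta$. Since $D^2u+\Theta I\ge0$, it follows from \eqref{elliptic} that
\[
a_{ij}D_{ij}u=a_{ij}(D_{ij}u+\Theta\delta_{ij})-\Theta a_{ii}\ge\nu(\Delta u+n\Theta)-n\nu^{-1}\Theta\ge\nu\lambda\sigma-n\nu^{-1}\Theta .
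\]
Therefore
\[
\frac{u_t}{\lambda\omega}\ge\nu\sigma-b,\qquad\text{where}\quad b=\frac{n\nu^{-1}\Theta+g}{\lambda}.
\]
We multiply by $J$. As $\sigma^n\le J\le(1+\sigma)^n$, Young's inequality gives
\[
\frac{u_tJ}{\lambda\omega}\ge\nu\sigma^{n+1}-(1+\sigma)^nb\ge\frac\nu2\sigma^{n+1}-N\big(b+b^{n+1}\big).
\]
Moreover, $b+b^{n+1}\le N\lambda^{-1}(\Theta+1+g^{n+1})$, because $\Theta\le\lambda$ and $\lambda\ge1$. Hence
\[
\frac\nu2\sigma^{n+1}\omega\le\frac1\lambda u_tJ+\frac N\lambda\big(\Theta+1+g^{n+1}\big)\omega .
\]
We integrate over $E$, and conclude by Lemma \ref{time} and \eqref{mass}.
\end{proof}

\section{Weighted $W^{2,\varepsilon}$-estimates and proof of Theorem \ref{main}}\label{final}

We first prove a one-sided estimate for smooth functions.

\begin{theorem}\label{one-sided}
There is $p_0=p_0(n,\nu,K_0)>0$ such that if $u\in C^\infty(\overline Q)$, $|u|\le1$, and $\|(\cL u)^-\|_{L^{n+1}(Q,\,\omega^{-n})}\le1$, then
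\[
\int_Q\Theta_u^{\,p}\,\omega\,dxdt\le N\qquad\text{for all } p\in(0,p_0].
\]
\end{theorem}

\begin{proof}
Let $\lambda\ge1$. If $x\in G_t$, then $(x,t)\in E$ by Lemma \ref{basic}(iii), and at this point
\[
J^{1+\frac1n}\le2^n\big(1+\sigma^{n+1}\big)\le2^n\big(2\Theta/\lambda+\sigma^{n+1}\big).
\]
Integrating Lemma \ref{slice} in $t$ and applying Lemma \ref{upper}, we get
\[
\omega\big(\{(x,t)\in Q:\ x\in B_{R-4r},\ \Theta>\lambda\}\big)\le\frac N\lambda\Big(1+\int_{\{\Theta\le\lambda\}}\Theta\,\omega\,dxdt\Big).
\]
Also, $|B_R\setminus B_{R-4r}|\le4nr|B_1|$. By \eqref{Ainfty} with $B=B_1$ and by \eqref{mass}, the layer $(B_R\setminus B_{R-4r})\times(t_1,t_2)$ has $\omega$-measure at most $N\lambda^{-\kappa/2}$. Consequently, there is $N_1=N_1(n,\nu,K_0)$ such that
\begin{equation}\label{reverse}
\omega\big(Q\cap\{\Theta>\lambda\}\big)\le\frac{N_1}\lambda\int_{\{\Theta\le\lambda\}}\Theta\,\omega\,dxdt+N_1\lambda^{-\kappa/2}\qquad\text{for all }\lambda\ge1 .
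\end{equation}

We finish by absorption, as in the proof of Gehring's lemma \cite{Gehring}. Let
\[
0<p\le p_0=\min\Big\{\frac\kappa4,\ \frac1{4N_1}\Big\}.
\]
Multiply \eqref{reverse} by $p\lambda^{p-1}$ and integrate over $\lambda\in(1,\infty)$. By Fubini's theorem,
\[
\int_Q(\Theta^p-1)^+\omega\,dxdt\le\frac{N_1p}{1-p}\int_Q\Theta^p\omega\,dxdt+\frac{N_1p}{\kappa/2-p}\le\frac12\int_Q\Theta^p\omega\,dxdt+N_1 .
\]
All integrals are finite because $\Theta$ is bounded. Thus $\int_Q\Theta^p\omega\,dxdt\le2\omega(Q)+2N_1$, and \eqref{mass} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $p_0$ be as in Theorem \ref{one-sided}, and let $p\in(0,p_0]$. Here $N$ may also depend on $p$.

\smallskip\noindent
\textbf{Step 1}. Let $u\in C^\infty(\overline Q)$. We claim that
\begin{equation}\label{smooth}
\|D^2u\|_{L^p(Q,\,\omega)}\le N\Big(\sup_{\partial'Q}|u|+\|\cL u\|_{L^{n+1}(Q,\,\omega^{-n})}\Big).
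\end{equation}
By homogeneity, we may assume that the sum in parentheses is at most $1/N_0$. Then $|u|\le1$ by \eqref{ABP}, and Theorem \ref{one-sided} applies to both $u$ and $-u$. By \eqref{hessian}, we have $-\Theta_uI\le D^2u\le\Theta_{-u}I$, and \eqref{smooth} follows.

\smallskip\noindent
\textbf{Step 2}. Let $u$ be as in Theorem \ref{main}. For small $\tau>0$, take
\[
Q=B_{1-\tau}\times(-T+\tau,-\tau)\Subset C_{1,\omega},
\]
and let $u_\epsilon$ be the standard mollification of $u$ in $(x,t)$. As $\epsilon\to0$, we have $u_\epsilon\to u$ uniformly on $\overline Q$, while $\partial_tu_\epsilon\to u_t$ and $D^2u_\epsilon\to D^2u$ almost everywhere in $Q$.

Fix an open set $V$ with $Q\Subset V\Subset C_{1,\omega}$. For small $\epsilon$, the functions $|\partial_tu_\epsilon|$ and $|D^2u_\epsilon|$ are bounded in $Q$ by constant multiples of $\cM(|u_t|\chi_V)$ and $\cM(|D^2u|\chi_V)$, where $\cM$ now acts in $\R^{n+1}$. By \eqref{weight}, both $\omega^{-n}$ and $\omega$ belong to $A_{n+1}$ on $\R^n$, and hence also on $\R^{n+1}$. Thus \eqref{maximal} and dominated convergence give
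\[
\|\cL(u_\epsilon-u)\|_{L^{n+1}(Q,\,\omega^{-n})}\le\|\partial_t(u_\epsilon-u)\|_{L^{n+1}(Q,\,\omega^{-n})}+N\|D^2(u_\epsilon-u)\|_{L^{n+1}(Q,\,\omega)}\to0 .
\]
Applying \eqref{smooth} to $u_\epsilon$ and using Fatou's lemma, we see that \eqref{smooth} holds for $u$, with $N$ independent of $\tau$. Finally, we let $\tau\to0$. Monotone convergence and the uniform continuity of $u$ on $\overline C_{1,\omega}$ yield \eqref{main-est}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASS} S.~N. Armstrong, L. Silvestre, and C.~K. Smart, \emph{Partial regularity of solutions of fully nonlinear, uniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{65} (2012), 1169--1184.

\bibitem{Cabre} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. \textbf{50} (1997), 623--665.

\bibitem{Caffarelli} L.~A. Caffarelli, \emph{Interior a priori estimates for solutions of fully non-linear equations}, Ann. of Math. (2) \textbf{130} (1989), 189--213.

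\bibitem{Cassese} G. Cassese, \emph{Rank-one convex Hessians and the extension problem}, arXiv:2611.39875.

\bibitem{CFP} S. Cho, J. Fang, and T. Phan, \emph{Harnack inequality for singular or degenerate parabolic equations in non-divergence form}, arXiv:2409.09437.

\bibitem{CF} R.~R. Coifman and C. Fefferman, \emph{Weighted norm inequalities for maximal functions and singular integrals}, Studia Math. \textbf{51} (1974), 241--250.

\bibitem{Evans} L.~C. Evans, \emph{Some estimates for nondivergence structure, second order elliptic equations}, Trans. Amer. Math. Soc. \textbf{287} (1985), 701--712.

\bibitem{FP} J. Fang and T. Phan, \emph{On $W^{2,\varepsilon}$-estimates for a class of singular-degenerate parabolic equations}, arXiv:2601.04324.

\bibitem{Gehring} F.~W. Gehring, \emph{The $L^p$-integrability of the partial derivatives of a quasiconformal mapping}, Acta Math. \textbf{130} (1973), 265--277.

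\bibitem{Grafakos} L. Grafakos, \emph{Classical Fourier Analysis}, 3rd ed., Graduate Texts in Mathematics 249, Springer, New York, 2014.

\bibitem{KL} J. Kim and S.-C. Lee, \emph{Logarithmic Hessian estimates for non-uniformly elliptic equations in non-divergence form}, arXiv:2610.09494.

\bibitem{Krylov-ABP} N.~V. Krylov, \emph{Sequences of convex functions, and estimates of the maximum of the solution of a parabolic equation}, Sibirsk. Mat. Zh. \textbf{17} (1976), 290--303.

\bibitem{Krylov} N.~V. Krylov, \emph{Some $L_p$-estimates for elliptic and parabolic operators with measurable coefficients}, Discrete Contin. Dyn. Syst. Ser. B \textbf{17} (2012), 2073--2090.

\bibitem{Lin} F.-H. Lin, \emph{Second derivative $L^p$-estimates for elliptic equations of nondivergent type}, Proc. Amer. Math. Soc. \textbf{96} (1986), 447--451.

\bibitem{Mooney} C. Mooney, \emph{A proof of the Krylov--Safonov theorem without localization}, Comm. Partial Differential Equations \textbf{44} (2019), 681--690.

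\bibitem{Muckenhoupt} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{Savin} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations \textbf{32} (2007), 557--578.

\bibitem{Sen} A. Sen, \emph{A global proof of the weak Harnack inequality for parabolic equations in non-divergence form}, arXiv:2606.05063.

\bibitem{Tso} K. Tso, \emph{On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations \textbf{10} (1985), 543--553.

\bibitem{Wang} L. Wang, \emph{On the regularity theory of fully nonlinear parabolic equations: I}, Comm. Pure Appl. Math. \textbf{45} (1992), 27--76.

\end{thebibliography}

\end{document}
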